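\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large Proportional factorizations of graphs: optimal degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eps_1,\ldots,\eps_k$ be positive real numbers with sum $1$. We prove that every bipartite multigraph $G$ can be edge-decomposed into factors $G_1,\ldots,G_k$ satisfying $|d_{G_i}(v)-\eps_i d_G(v)|\le 1$ for all $i$ and $v$. The constant $1$ is best possible, and the best previous constant was $3$. More precisely, each $d_{G_i}(v)$ can be confined to any prescribed pair of consecutive integers enclosing $\eps_i d_G(v)$.

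Correa and Goemans conjectured that one can always have $\lfloor \eps_i d_G(v)\rfloor\le d_{G_i}(v)\le\lceil \eps_i d_G(v)\rceil$. Our theorem proves each of the two halves of this conjecture for all proportions. It proves the whole conjecture for almost all proportions, for example whenever the $\eps_i$ are irrational or have a common prime denominator. The only case left open is that in which some, but not all, of the numbers $\eps_i d_G(v)$ at a vertex are integers.

The proof rests on a second result: the edges of every bipartite multigraph can be placed in the unit interval so that, for all $t$ at once, each vertex $v$ has $\lfloor t\,d_G(v)\rfloor$ or $\lceil t\,d_G(v)\rceil$ of its edges in $[0,t]$.

As applications, we obtain the optimal bound $|d_{G_i}(v)-\eps_i d_G(v)|<2$ for arbitrary graphs, the bound $1$ for highly edge-connected graphs under a divisibility condition, and a weighted form of the list edge-coloring theorem of Borodin, Kostochka, and Woodall.
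\end{abstract}

\section{Introduction}

All graphs considered here are finite. Multiple edges and loops are allowed, and a loop contributes two to the degree of its vertex. For a vertex $v$ of a graph $G$, we write $d_G(v)$ for its degree and $E_G(v)$ for the set of edges incident with it. If $G$ is directed, then $d^+_G(v)$ and $d^-_G(v)$ are the out-degree and the in-degree of $v$. A {\bf factor} is a spanning subgraph, and a {\bf factorization} of $G$ is a sequence of factors $G_1,\ldots,G_k$ such that every edge lies in exactly one of them. The symbols $\eps_1,\ldots,\eps_k$ always stand for positive real numbers with $\eps_1+\cdots+\eps_k=1$. We call them {\bf proportions}, and we call the numbers $\eps_i d_G(v)$ the {\bf shares} of the vertex $v$.

How close to their shares can the degrees in a factorization be? For bipartite graphs, Hoffman (1956) answered this question for two factors, and de Werra (1971) answered it for equal proportions.

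\begin{thm}[\cite{Hoffman,Werra}]\label{thm:classical}
Let $G$ be a bipartite graph. If $k=2$ or $\eps_1=\cdots=\eps_k$, then $G$ has a factorization $G_1,\ldots,G_k$ with $|d_{G_i}(v)-\eps_i d_G(v)|<1$ for all $i$ and $v$.
\end{thm}

In their work on Clos networks, Correa and Goemans (2007) proposed the following common generalization; see also \cite{FS}.

\begin{conj}[\cite{CG}]\label{conj:CG}
Every bipartite graph $G$ has a factorization $G_1,\ldots,G_k$ such that for all $i$ and $v$,
$$\lfloor \eps_i d_G(v)\rfloor\le d_{G_i}(v)\le\lceil \eps_i d_G(v)\rceil .$$
\end{conj}

They proved it up to an additive constant. In 2008 Feige and Singh gave another proof of this result, and they reduced the constant when only one of the two bounds is required. To our knowledge, these are the best bounds known so far.

\begin{thm}[\cite{CG,FS}]\label{thm:known}
Every bipartite graph $G$ has a factorization $G_1,\ldots,G_k$ with $|d_{G_i}(v)-\eps_i d_G(v)|<3$ for all $i$ and $v$. It also has one with $d_{G_i}(v)\ge\lfloor \eps_i d_G(v)\rfloor-1$ for all $i$ and $v$, and one with $d_{G_i}(v)\le\lceil \eps_i d_G(v)\rceil+1$ for all $i$ and $v$.
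\end{thm}

The main result of this paper, proved in Section~\ref{sec:bipartite}, is the following.

\begin{thm}\label{thm:main}
Let $G$ be a bipartite graph. For every vertex $v$ and every $i\in\{1,\ldots,k\}$, let $a_i(v)$ be an integer with $a_i(v)\le \eps_i d_G(v)\le a_i(v)+1$. Then $G$ has a factorization $G_1,\ldots,G_k$ such that for all $i$ and $v$,
$$a_i(v)\le d_{G_i}(v)\le a_i(v)+1 .$$
In particular, $|d_{G_i}(v)-\eps_i d_G(v)|\le 1$.
\end{thm}

A single edge with $\eps_i=1/k$ forces an error of $1-1/k$, so the constant $1$ cannot be lowered. The theorem gives the lower bound of Conjecture~\ref{conj:CG} in all cases, and likewise the upper bound. It gives both bounds together for all proportions outside a set of measure zero (Corollaries~\ref{cor:halves} and~\ref{cor:generic}). It does not settle the conjecture completely. If some but not all shares of a vertex are integers, then an integer share may be missed by one, in a direction that we can choose beforehand.

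Our first tool, proved in Section~\ref{sec:prelim}, says that the factors in Hoffman's theorem can be chosen to form a single chain.

\begin{thm}\label{thm:chain}
Every bipartite graph $G$ has factors $F_t$, $0\le t\le 1$, such that $F_s\subseteq F_t$ whenever $s\le t$, and $|d_{F_t}(v)-t\,d_G(v)|<1$ for all $t$ and $v$.
\end{thm}

For general graphs, Correa and Matamala (2008)~\cite{CM} noted that the bound $3$ remains valid, and asked whether an error of at most $1$ can always be achieved. Hasanvand (2024)~\cite[Section~8]{H24} showed that it cannot. He conjectured that an error smaller than $2$ can be achieved, even under additional parity conditions \cite[Conjecture~1.10]{H24}. In Section~\ref{sec:applications} we prove this degree bound, without the parity conditions, and thereby determine the optimal constant.

\begin{thm}\label{thm:general}
Every graph $G$ has a factorization $G_1,\ldots,G_k$ with $|d_{G_i}(v)-\eps_i d_G(v)|<2$ for all $i$ and $v$. The constant $2$ is best possible.
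\end{thm}

In the same section we extend a theorem of Hasanvand~\cite{H22} on equitable factorizations of highly edge-connected graphs to unequal proportions, and we give an application to list edge-colorings.

\section{Preliminary results: proportional orderings and stable edge sets}\label{sec:prelim}

\subsection{Proportional orderings}

We start with a standard lemma.

\begin{lem}\label{lem:pairs}
Let $G$ be a bipartite graph, and suppose that for each vertex $v$ some disjoint pairs of edges of $E_G(v)$ are given. Then the edges of $G$ can be colored red and blue so that every given pair receives both colors.
\end{lem}

\begin{proof}
Split each vertex into one vertex for each of its pairs and one for each of its unpaired edges. The new graph is bipartite and has maximum degree at most two. Color each of its paths and cycles alternately.
\end{proof}

The next theorem spreads the edges evenly over the unit interval, as seen from every vertex at once. Its proof repeatedly keeps the red edges in order and appends the blue edges in reverse order. This way of turning signs into a rearrangement comes from Chobanyan's work on vector sums~\cite{Chobanyan}.

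\begin{thm}\label{thm:ordering}
Every bipartite graph $G$ admits an injective map $\theta:E(G)\to(0,1)$ such that for each vertex $v$ and each $j\in\{1,\ldots,d_G(v)\}$, exactly one edge $e\in E_G(v)$ satisfies
$$\frac{j-1}{d_G(v)}<\theta(e)<\frac{j}{d_G(v)} .$$
\end{thm}

\begin{proof}
Write $J_v(j)$ for the closed interval $[(j-1)/d_G(v),\,j/d_G(v)]$. An \emph{$n$-cell} is one of the $2^n$ closed intervals $[(r-1)/2^n,\,r/2^n]$ with $r\in\{1,\ldots,2^n\}$. By induction on $n$, we construct a random choice of an $n$-cell $I(e)$ for each edge $e$ and of a bijection $\sigma_v:E_G(v)\to\{1,\ldots,d_G(v)\}$ for each vertex $v$, with the following properties:
\begin{itemize}
\item In every outcome, $I(e)$ meets $J_v(\sigma_v(e))$ for all $v$ and all $e\in E_G(v)$.
\item For each edge $e$, the cell $I(e)$ is uniformly distributed among the $n$-cells.
\end{itemize}
For $n=0$, take $I(e)=[0,1]$ and arbitrary bijections.

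Suppose that $I$ and the $\sigma_v$ are given for some $n$. At each vertex $v$, pair the edges with labels $2j-1$ and $2j$, for $1\le j\le d_G(v)/2$. Take a coloring given by Lemma~\ref{lem:pairs}, and toss one new fair coin to decide whether to interchange its two colors. Put
$$
\begin{array}{lll}
I'(e)=\{z/2: z\in I(e)\}, & \sigma'_v(e)=\lceil\sigma_v(e)/2\rceil, & \text{if $e$ is red},\\[2pt]
I'(e)=\{1-z/2: z\in I(e)\},\quad & \sigma'_v(e)=d_G(v)+1-\lceil\sigma_v(e)/2\rceil,\quad & \text{if $e$ is blue}.
\end{array}
$$
The two edges of the $j$-th pair at $v$ receive the labels $j$ and $d_G(v)+1-j$. If $d_G(v)$ is odd, then the unpaired edge receives the label $(d_G(v)+1)/2$, whatever its color. Hence $\sigma'_v$ is a bijection.

If $z\in I(e)\cap J_v(\sigma_v(e))$ and $j=\lceil\sigma_v(e)/2\rceil$, then $z/2\in J_v(j)$ and $1-z/2\in J_v(d_G(v)+1-j)$. So the first property is preserved. Every $(n+1)$-cell arises from exactly one $n$-cell and one color. Moreover, given all earlier coin tosses, each edge is red with probability $1/2$. So the second property is preserved as well.

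Now choose $n$ with $2^n>2\sum_{v}d_G(v)^2$. For a non-isolated vertex $v$, at most $2d_G(v)$ of the $n$-cells contain a multiple of $1/d_G(v)$. By the union bound, there is an outcome in which, for all $v$ and all $e\in E_G(v)$, the cell $I(e)$ contains no multiple of $1/d_G(v)$. Since $I(e)$ meets $J_v(\sigma_v(e))$, it then lies in the interior of this interval. Choosing distinct points $\theta(e)\in I(e)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $F_t$ consist of the edges $e$ with $\theta(e)\le t$. At a vertex $v$, the edge in the $j$-th interval belongs to $F_t$ if $j\le t\,d_G(v)$, and it does not belong to $F_t$ if $j-1\ge t\,d_G(v)$. Hence $\lfloor t\,d_G(v)\rfloor\le d_{F_t}(v)\le\lceil t\,d_G(v)\rceil$.
\end{proof}

\subsection{Stable edge sets}

Suppose that each vertex $v$ of a bipartite graph $G$ is given a linear order on $E_G(v)$ and a nonnegative integer $q_v(e)$, called a {\bf quota}, for each $e\in E_G(v)$. For a set $O\subseteq E_G(v)$ and an edge $e\in O$, we say that $v$ {\bf accepts $e$ from $O$} if fewer than $q_v(e)$ edges of $O$ precede $e$. Otherwise, $v$ {\bf rejects $e$ from $O$}. The following lemma is a form of the stable matching theorem of Gale and Shapley~\cite{GS}. We include the fixed-point proof, which follows Adachi~\cite{Adachi} and Fleiner~\cite{Fleiner}.

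\begin{lem}\label{lem:stable}
The set $E(G)$ can be partitioned into a set $S$ and sets $Q_v\subseteq E_G(v)$, $v\in V(G)$, some possibly empty, such that each vertex $v$ accepts from $S_v\cup Q_v$ precisely the edges of $S_v$, where $S_v=S\cap E_G(v)$.
\end{lem}

\begin{proof}
Let $(A,B)$ be a bipartition of $G$ and let $E=E(G)$. For $X\subseteq E$, let $R_A(X)$ be the set of edges of $X$ that are rejected by their end $u\in A$ from $X\cap E_G(u)$. Define $R_B(X)$ in the same way. Both maps are monotone with respect to inclusion, and hence so is $X\mapsto E\setminus R_B(E\setminus R_A(X))$. Iterating this map from the empty set, we reach a fixed point $X$.

Put $Y=E\setminus R_A(X)$, so that $X=E\setminus R_B(Y)$. Since $R_A(X)\subseteq X$, we have $X\cup Y=E$. Therefore $R_A(X)=X\setminus Y$ and $R_B(Y)=Y\setminus X$. Now take $S=X\cap Y$, take $Q_v=(X\setminus Y)\cap E_G(v)$ for $v\in A$, and take $Q_v=(Y\setminus X)\cap E_G(v)$ for $v\in B$.
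\end{proof}

\section{Proportional factorizations of bipartite graphs}\label{sec:bipartite}

As in Galvin's proof of the list edge-coloring theorem~\cite{Galvin}, we remove the factors one at a time, and each factor is a stable edge set. We treat the proportions in decreasing order. The total proportion still to be distributed is divided between the two ends of every remaining edge, as two budgets. When an edge is left out of the current factor, the end that rejects it pays for this from its budget.

A vertex must accept either $a_i(v)$ or $a_i(v)+1$ edges at step $i$. If it takes the extra edge too rarely, one of its budgets runs out. If it takes the extra edge too often, too few edges are left for later factors. The main task is to find a rule that avoids both dangers, whatever the other vertices do.

\subsection{Budgets at a single vertex}\label{subsec:vertex}

In this subsection we fix real numbers $y_1\ge\cdots\ge y_k>0$ and integers $a_1,\ldots,a_k$ with $a_i\le y_i\le a_i+1$. We put $Y_i=y_i+\cdots+y_k$ and $y_{k+1}=Y_{k+1}=0$. The first lemma supplies the thresholds for our rule. In it, $n$ should be read as the number of edges that remain at the vertex before step $i$.

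\begin{lem}\label{lem:thresholds}
There are functions $x_i:\mathbb{Z}\to[0,Y_i]$ for $1\le i\le k+1$, and $p_i:\mathbb{Z}\to[0,Y_{i+1}]$ for $1\le i\le k$, with the following property. Let $1\le i\le k$ and $n\in\mathbb{Z}$, and write $y=y_i$, $a=a_i$, $p=p_i(n)$, and
\begin{equation}\label{eq:notation}
\begin{array}{lll}
x=x_i(n),\qquad & x'=x_{i+1}(n-a),\qquad & x''=x_{i+1}(n-a-1),\\[2pt]
t=n-Y_i, & t'=n-a-Y_{i+1},\qquad & t''=n-a-1-Y_{i+1}.
\end{array}
\end{equation}
Then
\begin{enumerate}
\item[\rm(i)] $p\le x\le p+y$;
\item[\rm(ii)] $x'=p$ if $t'>0$, and $x'=x$ if $t'\le 0$;
\item[\rm(iii)] $x''=x-y$ if $t''>0$, and $x''=p$ if $t''\le 0$.
\end{enumerate}
\end{lem}

\begin{proof}
We define the functions by downward induction on $i$, maintaining in addition
\begin{equation}\label{eq:extra}
0\le x_i(n+1)-x_i(n)\le y_i \ \text{ for all } n, \qquad\text{and}\qquad x_i(\lfloor Y_i\rfloor)=x_i(\lfloor Y_i\rfloor+1).
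\end{equation}
Let $x_{k+1}$ be identically zero. Suppose that $x_{i+1}$ has been defined. Put $m=\lfloor Y_{i+1}\rfloor+a+1$. Then $t'>0$ if and only if $n\ge m$, and $t''>0$ if and only if $n>m$. Since $a\le y\le a+1$, we also have $\lfloor Y_i\rfloor\in\{m-1,m\}$. Let $M$ be the common value of $x_{i+1}$ at $\lfloor Y_{i+1}\rfloor$ and $\lfloor Y_{i+1}\rfloor+1$. Thus $x'=x''=M$ when $n=m$. Define
$$
\bigl(x_i(n),\,p_i(n)\bigr)=
\begin{cases}
(x',\;x''), & \text{if } n<m;\\
(M,\;M), & \text{if } n=m \text{ and } \lfloor Y_i\rfloor=m-1;\\
(M+y,\;M), & \text{if } n=m \text{ and } \lfloor Y_i\rfloor=m;\\
(x''+y,\;x'), & \text{if } n>m.
\end{cases}
$$
These values lie in the required ranges, and (ii) and (iii) hold by definition. Item (i) is clear for $n=m$. For $n\ne m$ it follows from $0\le x'-x''\le y_{i+1}\le y$.

It remains to check \eqref{eq:extra}. We have $x_i(m-1)=M$ and $x_i(m+1)=M+y$, so the choice of $x_i(m)$ gives the equality in \eqref{eq:extra}. Every increment of $x_i$ is $0$, or $y$, or an increment of $x_{i+1}$. Since $y_{i+1}\le y$, the inequalities in \eqref{eq:extra} hold too.
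\end{proof}

Let $b$ be a real-valued function on a finite set $D$, and let $N_b(z)$ be the number of elements $e\in D$ with $b(e)\le z$. For real numbers $x\ge0$ and $t$, we say that $b$ is {\bf $(x,t)$-sparse} if
\begin{align}
N_b(z)&<z+1 &&\text{for } 0\le z\le x, \tag{L}\label{L}\\
N_b(z)&<z+1+t &&\text{for } z\ge x. \tag{H}\label{H}
\end{align}
Taking $z=0$ in \eqref{L} shows that such a function is positive. It also satisfies
\begin{equation}\label{eq:max}
N_b(z)<z+1+\max\{0,t\}\qquad\text{for all } z\ge0 .
\end{equation}
The next lemma shows that sparseness survives one step. Here $S$ plays the role of the accepted edges and $Q$ that of the rejected edges.

\begin{lem}\label{lem:step}
Fix $i$ and $n$, and use the notation of Lemma~\ref{lem:thresholds}. Let $b$ be an $(x,t)$-sparse function on a set $D$ of size $n$. Let $S$ and $Q$ be disjoint subsets of $D$ such that $b(e)\le b(f)$ for all $e\in S$ and $f\in Q$. Define $\hat b$ on $D\setminus S$ by $\hat b=b-y$ on $Q$ and $\hat b=b$ elsewhere. Then the following hold.
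\begin{enumerate}
\item[\rm(a)] If $|S|=a$ and $b(e)>p+y$ for all $e\in Q$, then $\hat b$ is $(x',t')$-sparse.
\item[\rm(b)] If $|S|=a+1$ and $b(e)\le p+y$ for all $e\in S$, then $\hat b$ is $(x'',t'')$-sparse.
\item[\rm(c)] $N_b(Y_{i+1})\le n-a$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N=N_b$ and $\hat N=N_{\hat b}$. Note that $t'=t+y-a\ge t$ and $t''=t+y-a-1$. For $z\ge0$ we have
$$\hat N(z)=|\{e\in D\setminus(S\cup Q): b(e)\le z\}|+|\{e\in Q: b(e)\le z+y\}| .$$
This gives two estimates:
\begin{enumerate}
\item[$(\alpha)$] if $b(e)>z+y$ for all $e\in Q$, then $\hat N(z)\le N(z)$;
\item[$(\beta)$] if $b(e)\le z+y$ for all $e\in S$, then $\hat N(z)\le N(z+y)-|S|$.
\end{enumerate}
No value of $b$ on $S$ exceeds a value on $Q$, so for every $z$ at least one of the two estimates applies.

\medskip
(a) Here $(\alpha)$ applies whenever $z\le p$. If $z>p$, then $z+y\ge x$ by (i), and so $N(z+y)-a<z+1+t'$ by \eqref{H}. Hence for each $z\ge0$,
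$$\text{either}\quad \hat N(z)\le N(z),\qquad\text{or}\quad z>p \ \text{ and }\ \hat N(z)<z+1+t' .$$

Suppose that $t'>0$, so that $x'=p\le x$. For $z\le p$ the first alternative holds and gives $\hat N(z)<z+1$. For every $z$, both alternatives give $\hat N(z)<z+1+t'$, by \eqref{eq:max} and the inequality $\max\{0,t\}\le t'$.

Suppose that $t'\le0$, so that $x'=x$. In the first alternative, the required bounds at $z$ follow from those for $b$, because $t\le t'$. In the second alternative, $\hat N(z)<z+1+t'\le z+1$, which gives both bounds.

\medskip
(b) Here $(\beta)$ applies whenever $z\ge p$. If $z<p$, then $z\le x$ by (i), and so $N(z)<z+1$ by \eqref{L}. Hence for each $z\ge0$,
$$\text{either}\quad \hat N(z)\le N(z+y)-a-1,\qquad\text{or}\quad z<p \ \text{ and }\ \hat N(z)<z+1 .$$
In the first alternative, we apply \eqref{L} and \eqref{H} at $z+y$ and use $y\le a+1$ to obtain
\begin{equation}\label{eq:shift}
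\hat N(z)<z+1 \ \text{ if } z\le x-y,\qquad\text{and}\qquad \hat N(z)<z+1+t'' \ \text{ if } z\ge x-y .
\end{equation}

Suppose that $t''>0$, so that $x''=x-y$. In the first alternative, \eqref{eq:shift} is exactly what is required. In the second alternative, $\hat N(z)<z+1<z+1+t''$, which gives both bounds.

Suppose that $t''\le0$, so that $x''=p\ge x-y$. For every $z$, both alternatives give $\hat N(z)<z+1$. For $z\ge p$ the first alternative holds, and \eqref{eq:shift} gives $\hat N(z)<z+1+t''$.

\medskip
(c) We claim that $N(Y_{i+1})<Y_{i+1}+1+t'$. If $t'>0$, this follows from \eqref{eq:max}. If $t'\le0$, then $x=x'\le Y_{i+1}$, and it follows from \eqref{H} and $t\le t'$. Since $Y_{i+1}+1+t'=n-a+1$, the assertion follows.
\end{proof}

\subsection{Factorizations with prescribed pairs of consecutive degrees}

We can now combine the ordering, the stable edge sets, and the thresholds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
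We may assume that $G$ has no isolated vertices and that $\eps_1\ge\cdots\ge\eps_k$. Then every share is positive, and so every $a_i(v)$ is nonnegative. Put $\tau_i=\eps_i+\cdots+\eps_k$ and $\tau_{k+1}=0$. At each vertex $v$ we use the results of Subsection~\ref{subsec:vertex} with
$$y_i=\eps_i d_G(v),\qquad a_i=a_i(v),\qquad Y_i=\tau_i d_G(v),$$
and we denote the functions of Lemma~\ref{lem:thresholds} by $x^v_i$ and $p^v_i$.

We construct $G_1,\ldots,G_k$ in this order. Let $H_i$ be the factor formed by the edges outside $G_1,\ldots,G_{i-1}$. Together with $H_i$, we maintain a real-valued function $b_v$ on $E_{H_i}(v)$ for each vertex $v$, with the following properties:
\begin{enumerate}
\item[(P1)] For each edge $e=uv$ of $H_i$, we have $\ b_u(e)/d_G(u)+b_v(e)/d_G(v)=\tau_i$.
\item[(P2)] For each vertex $v$, the function $b_v$ is $\bigl(x^v_i(n),\,n-\tau_i d_G(v)\bigr)$-sparse, where $n=d_{H_i}(v)$.
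\end{enumerate}

\medskip\noindent
{\bf The initial budgets.} We have $H_1=G$. Let $(A,B)$ be a bipartition of $G$, and let $\theta$ be given by Theorem~\ref{thm:ordering}. For an edge $e=uv$ with $u\in A$ and $v\in B$, put
$$b_u(e)=\theta(e)\,d_G(u),\qquad b_v(e)=(1-\theta(e))\,d_G(v).$$
Then (P1) holds. At every vertex $v$, the function $b_v$ takes exactly one value in each open interval $(j-1,j)$ with $1\le j\le d_G(v)$. Hence $N_{b_v}(z)\le\lceil z\rceil<z+1$ for all $z\ge0$. So $b_v$ is $(x,0)$-sparse for every $x\ge0$, and (P2) holds.

\medskip\noindent
{\bf The choice of $G_i$.} Suppose that (P1) and (P2) hold for some $i\le k$. When discussing a vertex $v$, we use the notation of Lemma~\ref{lem:thresholds} for this vertex, with $n=d_{H_i}(v)$. Order $E_{H_i}(v)$ by nondecreasing values of $b_v$, breaking ties arbitrarily, and set
$$q_v(e)=\begin{cases} a+1, & \text{if } b_v(e)\le p+y;\\ a, & \text{if } b_v(e)>p+y.\end{cases}$$
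Apply Lemma~\ref{lem:stable} to $H_i$ to obtain the sets $S$, $S_v$, and $Q_v$. Let $G_i$ be the factor with edge set $S$. Define $\hat b_v$ on $E_{H_{i+1}}(v)$ by $\hat b_v=b_v-y$ on $Q_v$ and $\hat b_v=b_v$ elsewhere. Every edge of $H_{i+1}$ lies in $Q_v$ for exactly one of its ends $v$, and $y/d_G(v)=\eps_i$. So the functions $\hat b_v$ satisfy (P1) for $i+1$.

\medskip\noindent
{\bf The degrees in $G_i$.} The quotas at $v$ do not increase along its order. Hence $S_v$ is an initial segment of $S_v\cup Q_v$, and $|S_v|\le a+1$. There are three possibilities.
\begin{itemize}
\item $|S_v|=a+1$. The last edge of $S_v$ has $a$ predecessors and is accepted, so its quota is $a+1$. Thus $b_v\le p+y$ on $S_v$. By Lemma~\ref{lem:step}(b), $\hat b_v$ satisfies (P2) for $i+1$.
\item $|S_v|=a$. The first edge of $Q_v$, if there is one, has $a$ predecessors in $S_v\cup Q_v$ and is rejected, so its quota is $a$. Thus $b_v>p+y$ on $Q_v$. By Lemma~\ref{lem:step}(a), $\hat b_v$ satisfies (P2) for $i+1$.
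\item $|S_v|<a$. Since all quotas are at least $a$, the set $Q_v$ is empty. Thus $\hat b_v$ is a restriction of $b_v$.
\end{itemize}
Sparse functions are positive, so in all three cases $\hat b_v$ is positive. This holds at both ends of every edge of $H_{i+1}$. Therefore (P1) for $i+1$ gives
$$\hat b_v(e)<\tau_{i+1}d_G(v)=Y_{i+1}\qquad\text{for all $v$ and all } e\in E_{H_{i+1}}(v).$$
If the third possibility occurred at a vertex $v$, we would get $N_{b_v}(Y_{i+1})\ge n-|S_v|>n-a$, contrary to Lemma~\ref{lem:step}(c). So it never occurs. Consequently $d_{G_i}(v)\in\{a_i(v),a_i(v)+1\}$ for every vertex $v$, and (P1) and (P2) hold for $i+1$.

\medskip
Finally, consider $H_{k+1}$. By (P2), both terms on the left of (P1) are positive, whereas $\tau_{k+1}=0$. Hence $H_{k+1}$ has no edges, and $G_1,\ldots,G_k$ is a factorization of $G$.
\end{proof}

\begin{remark}
For rational proportions, the proof gives a deterministic polynomial-time algorithm. Indeed, the probability space in Theorem~\ref{thm:ordering} needs only $O(|E(G)|^2)$ outcomes, and all of them can be tried. The fixed point in Lemma~\ref{lem:stable} is reached after at most $|E(G)|$ iterations, and each threshold is computed in $O(k)$ steps of the recursion in Lemma~\ref{lem:thresholds}.
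\end{remark}

\subsection{Consequences for the conjecture of Correa and Goemans}

The first corollary removes the additive loss from both one-sided bounds in Theorem~\ref{thm:known}.

\begin{cor}\label{cor:halves}
Every bipartite graph $G$ has a factorization $G_1,\ldots,G_k$ such that for all $i$ and $v$,
$$\lfloor \eps_i d_G(v)\rfloor\le d_{G_i}(v)\le\lfloor \eps_i d_G(v)\rfloor+1 .$$
It also has one such that $\lceil \eps_i d_G(v)\rceil-1\le d_{G_i}(v)\le\lceil \eps_i d_G(v)\rceil$ for all $i$ and $v$.
\end{cor}

\begin{proof}
Use Theorem~\ref{thm:main} with $a_i(v)=\lfloor \eps_i d_G(v)\rfloor$, and then with $a_i(v)=\lceil \eps_i d_G(v)\rceil-1$.
\end{proof}

The second corollary contains both cases of Theorem~\ref{thm:classical}.

\begin{cor}\label{cor:generic}
Conjecture~\ref{conj:CG} holds provided that, at each vertex, either all shares are integers or none is. In particular, it holds for every bipartite graph in each of the following cases:
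\begin{itemize}
\item All $\eps_i$ are irrational.
\item All $\eps_i$ are rational and have the same denominator in lowest terms. This includes the case in which they are all multiples of $1/q$ for a prime $q$.
\end{itemize}
\end{cor}

\begin{proof}
Take the first factorization of Corollary~\ref{cor:halves}. If no share of $v$ is an integer, then its bounds at $v$ are the conjectured ones. If all shares of $v$ are integers, then $d_{G_i}(v)\ge\eps_i d_G(v)$ for all $i$. Both sides sum to $d_G(v)$, so equality holds throughout.
\end{proof}

\section{Applications to general graphs and to list edge-colorings}\label{sec:applications}

\subsection{Arbitrary graphs}

We pass to non-bipartite graphs through orientations, as in \cite{H22,H24}. The freedom to choose the integers $a_i(v)$ lets us round out-degrees and in-degrees in opposite ways.

\begin{thm}\label{thm:directed}
Every directed graph $G$ has a factorization $G_1,\ldots,G_k$ such that for all $i$ and $v$,
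$$-1<d^+_{G_i}(v)-\eps_i d^+_G(v)\le1\qquad\text{and}\qquad -1\le d^-_{G_i}(v)-\eps_i d^-_G(v)<1 .$$
\end{thm}

\begin{proof}
Replace each vertex $v$ by two vertices $v^+$ and $v^-$, and replace each edge directed from $u$ to $v$ by an edge $u^+v^-$. The resulting graph is bipartite. Apply Theorem~\ref{thm:main} to it with $a_i(v^+)=\lfloor\eps_i d^+_G(v)\rfloor$ and $a_i(v^-)=\lceil\eps_i d^-_G(v)\rceil-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Orient $G$ arbitrarily and add the two estimates of Theorem~\ref{thm:directed}. For sharpness, let $G$ consist of one vertex with one loop, and let $\eps_i=1/k$. The factor containing the loop has error $2-2/k$.
\end{proof}

This example uses a loop. We do not know the best constant for loopless graphs.

\subsection{Highly edge-connected graphs}

With a suitable orientation, one of the two errors in Theorem~\ref{thm:directed} disappears. We use the orientation theorem of Lov\'asz, Thomassen, Wu, and Zhang, in the form for all moduli stated in \cite[Theorem~2.1]{H24}.

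\begin{thm}[\cite{LTWZ,H24}]\label{thm:LTWZ}
Let $r$ be a positive integer, let $G$ be a $(3r-3)$-edge-connected graph, and let $f:V(G)\to\mathbb{Z}$ satisfy $\sum_v f(v)\equiv|E(G)|\pmod r$. Then $G$ has an orientation with $d^+_G(v)\equiv f(v)\pmod r$ for all $v$.
\end{thm}

The next corollary gives a positive answer to the question of Correa and Matamala under the hypotheses that Hasanvand used for equal proportions in \cite{H22} (see also \cite[Theorem~1.3]{H24}).

\begin{cor}\label{cor:connected}
Let $r$ be a positive integer such that every $r\eps_i$ is an integer. Let $G$ be a $(3r-3)$-edge-connected graph with a vertex set $Z$ such that $|E(G)|\equiv\sum_{v\in Z}d_G(v)\pmod r$. Then $G$ has a factorization $G_1,\ldots,G_k$ with $|d_{G_i}(v)-\eps_i d_G(v)|\le1$ for all $i$ and $v$. The inequality is strict if every $r\eps_i$ is coprime to $r$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:LTWZ}, there is an orientation in which $r$ divides $d^-_G(v)$ for $v\in Z$ and divides $d^+_G(v)$ for $v\notin Z$. Apply Theorem~\ref{thm:directed}. If $r$ divides $d^+_G(v)$, then the numbers $d^+_{G_i}(v)-\eps_i d^+_G(v)$ are nonnegative integers with sum zero, and so they vanish. In the same way, the errors in the in-degree vanish if $r$ divides $d^-_G(v)$. Hence at each vertex at most one of the two errors is nonzero, which gives the bound $1$.

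Now suppose that every $r\eps_i$ is coprime to $r$. A nonzero error belongs to an out-degree or in-degree that is not divisible by $r$. Such an error is not an integer, so its absolute value is less than $1$.
\end{proof}

\subsection{List edge-colorings with capacities}

When only upper bounds are required, Theorem~\ref{thm:ordering} and Galvin's method allow every edge to have its own list of colors.

\begin{thm}\label{thm:list}
Let $G$ be a bipartite graph and let $C$ be a finite set of colors. For $c\in C$ and $v\in V(G)$, let $q_c(v)$ be a nonnegative integer. Suppose that each edge $e=uv$ has a list $L(e)\subseteq C$ with
$$\sum_{c\in L(e)}\min\Bigl\{\frac{q_c(u)}{d_G(u)},\,\frac{q_c(v)}{d_G(v)}\Bigr\}\ge1 .$$
Then the edges can be colored from their lists so that each vertex $v$ is incident with at most $q_c(v)$ edges of each color $c$.
\end{thm}

\begin{proof}
Let $(A,B)$ be a bipartition of $G$, and let $\theta$ be given by Theorem~\ref{thm:ordering}. Order the edges by increasing $\theta$ at the vertices of $A$, and by decreasing $\theta$ at the vertices of $B$. For each color $c$ in turn, apply Lemma~\ref{lem:stable} to the uncolored edges whose lists contain $c$, with the constant quota $q_c(v)$ at each vertex $v$. Give the color $c$ to the resulting set $S$. This respects the capacities.

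Suppose that an edge $e=uv$, with $u\in A$ and $v\in B$, is never colored. Then for each $c\in L(e)$ it is rejected by one of its ends $w$, and so $q_c(w)$ edges of color $c$ precede it at $w$. Let $r_u$ and $r_v$ be the numbers of edges of $G$ that precede $e$ at $u$ and at $v$. By the hypothesis on $L(e)$, we get $r_u/d_G(u)+r_v/d_G(v)\ge1$. On the other hand, Theorem~\ref{thm:ordering} gives $r_u/d_G(u)<\theta(e)$ and $r_v/d_G(v)<1-\theta(e)$. This is a contradiction.
\end{proof}

Taking all capacities equal to one, we recover the following known strengthening of Galvin's theorem.

\begin{cor}[\cite{BKW}]
If each edge $uv$ of a bipartite graph $G$ has a list of at least $\max\{d_G(u),d_G(v)\}$ colors, then $G$ has a proper edge-coloring from these lists.
\end{cor}

\end{document}
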